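\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\alv}{\boldsymbol{\alpha}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
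\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ax}{\langle\av,\xv\rangle}

\title[The error term for sums from a multiplicative group]{The error term in counting sums of elements from a multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field, $\Gamma\subset (K^*)^k$ a finitely generated group of rank $r$, and $a_1,\ldots,a_k\in K^*$. We count the $\xv\in\Gamma$ for which $a_1x_1+\cdots+a_kx_k$ has height at most $X$ and no vanishing subsum. Evertse, Gy\H{o}ry, Hajdu, Luca and Remete found the main term $c(\log X)^r$, with an error of about $(\log X)^{r-1/(r+4)}$. We reduce the error to $O((\log X)^{r-1}\log\log\log X)$ and remove their hypothesis on $\Gamma$. If $K$ is totally real or $k\leq 3$, we obtain $O((\log X)^{r-1}\log^*X)$, where $\log^*$ is the iterated logarithm, and this is best possible for all $k$ and $r$. In particular the bound $O((\log X)^{r-1})$ is false in general. We show that it always holds on average.
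\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $K$ be a number field, $k\geq 2$, and $\Gamma$ a finitely generated subgroup of $(K^*)^k$ of rank $r\geq 1$. Fix $a_1,\ldots,a_k\in K^*$, and call $\xv=(x_1,\ldots,x_k)\in\Gamma$ \emph{non-degenerate} if no non-empty subsum of $a_1x_1+\cdots+a_kx_k$ is zero. We are interested in the number of non-degenerate $\xv$ with
\[
H(a_1x_1+\cdots+a_kx_k)\leq X,
\]
where $H$ is the absolute exponential height.

Questions of this type go back to Everest \cite{everest1,everest2}, who treated sums of $S$-units; see also Frei, Tichy and Ziegler \cite{ftz}. General groups were considered by Evertse, Gy\H{o}ry, Hajdu, Luca and Remete \cite{eghlr}. They assume that
\begin{equation}\label{eq:hyp}
\text{for all $i\neq j$, some $\xv\in\Gamma$ has $x_i/x_j$ not a root of unity,}
\end{equation}
and prove \cite[Theorem 2.1]{eghlr} that the number in question is
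\begin{equation}\label{eq:old}
c(\Gamma)(\log X)^r+O\big((\log X)^{r-1/(r+4)}(\log\log X)^{2/(r+4)}\big).
\end{equation}
They reach the error term $O((\log X)^{r-1})$ under a much stronger hypothesis, which forbids two coordinates to have identical absolute values at any relevant place \cite[Theorem 2.3]{eghlr}. It is natural to ask whether this error term is valid in general.

We show that it is not, but that it fails only by a very slowly growing factor. For every $\Gamma$ we replace the error term in \eqref{eq:old} by
\begin{equation}\label{eq:new1}
O\big((\log X)^{r-1}\log\log\log X\big).
\end{equation}
Hypothesis \eqref{eq:hyp} is not needed, provided the leading constant is multiplied by an explicit rational number. Under a condition at the complex places, which is automatic if $K$ is totally real or $k\leq 3$, we obtain
\begin{equation}\label{eq:new2}
O\big((\log X)^{r-1}\log^*X\big);
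\end{equation}
see Theorem \ref{thm:main}. Here $\log^*X$ is the number of times the logarithm must be applied to $X$ to reach a value $\leq 1$. The bound \eqref{eq:new2} is attained over $\Qq$ for every $k$ and $r$ (Theorem \ref{thm:sharp}). On average over $\log X$, the error is $O((\log X)^{r-1})$ for every $\Gamma$ (Theorem \ref{thm:mean}). We have not been able to prove \eqref{eq:new2} when four or more coordinates have identical absolute values at a complex place. In that case a gap between $\log^*X$ and $\log\log\log X$ remains.

Our approach is to cut $\Gamma$ into cosets of a cyclic group. On each coset the sum becomes a power sum $\sum b_i\alpha_i^n$ with fixed $\alpha_i$ and varying $b_i$, and we prove that the integers $n$ at which it has much cancellation are far apart, uniformly in the $b_i$. At complex places this requires a result on $S$-unit inequalities (Theorem \ref{thm:interval}): the heights of the solutions lie in a number of intervals that is \emph{independent} of the exponent $\varepsilon$ of approximation, and each interval has ratio polynomial in $1/\varepsilon$. In the interval result of Evertse and Ferretti \cite{evfer}, which underlies \eqref{eq:old}, the number of intervals grows like a power of $1/\varepsilon$. Recent effective estimates for power sums, such as \cite{hejian}, concern a fixed $\varepsilon$ and are not used here.

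The proof of Theorem \ref{thm:interval} follows the Thue--Siegel--Roth method in the form given to it by Vojta \cite{vojta}, Faltings \cite{faltings}, and Faltings and W\"ustholz \cite{fw}. The induction on the dimension, in particular, comes from \cite{faltings,fw}. An inequality of similar shape for approximation to a point on an elliptic curve is due to Farhi \cite{farhi}.

Section \ref{sec2} contains the precise statements, and Section \ref{sec3} the auxiliary results. Theorem \ref{thm:interval} is proved in Section \ref{sec4} and applied to power sums in Section \ref{sec5}. The counting results are proved in Sections \ref{sec6} and \ref{sec7}.

\section{Notation and results}\label{sec2}

Let $d=[K:\Qq]$ and let $M_K$ be the set of places of $K$. If $v\in M_K$ lies above the place $p$ of $\Qq$, put $\|\xi\|_v:=|N_{K_v/\Qq_p}(\xi)|_p^{1/d}$. These absolute values satisfy the triangle inequality and the product formula. If $v$ comes from an embedding $K\subset\Cc$, then $\|\cdot\|_v$ is a power of $|\cdot|$ with exponent in $[1/d,1]$. Write $y^+:=\max(y,0)$. For $\xv\in K^k$ put
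\[
\|\xv\|_v:=\max_i\|x_i\|_v,\qquad h(\xv):=\sum_{v\in M_K}(\log\|\xv\|_v)^+,\qquad H(\xv):=e^{h(\xv)}.
\]
The case $k=1$ defines the heights of $\xi\in K$. We have
\begin{equation}\label{eq:liouville}
\big|\log\|\xi\|_v\big|\leq h(\xi)\quad\text{for }\xi\in K^*,\ v\in M_K.
\end{equation}
For a finite set $S\subset M_K$ containing the infinite places, $U_S$ denotes the group of $S$-units.

Let $S_\Gamma$ be the finite set of places $v$ such that $\|x_i\|_v\neq1$ for some $\xv\in\Gamma$ and some $i$. Fix $\gv_1,\ldots,\gv_r\in\Gamma$ giving a basis of $\Gamma/\Gamma_{\rm tors}$, and let $\zv(\xv)\in\Zz^r$ be the coordinate vector of $\xv$ in this basis. There are real linear forms $\psi_{vi}$ on $\Rr^r$ with $\log\|x_i\|_v=\psi_{vi}(\zv(\xv))$. Thus
\[
h(\xv)=\Phi(\zv(\xv)),\quad\text{where}\quad \Phi:=\sum_{v\in S_\Gamma}\max(0,\psi_{v1},\ldots,\psi_{vk}).
\]
The set $\{\Phi\leq1\}\subset\Rr^r$ is bounded, so $\Phi$ is positive away from the origin. As in \cite[Section 2]{eghlr}, put
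\[
c(\Gamma):=|\Gamma_{\rm tors}|\cdot{\rm vol}\{\Phi\leq 1\}.
\]

Let $\av\in(K^*)^k$ and write $\ax:=a_1x_1+\cdots+a_kx_k$. For $X\geq1$ put
\[
\cV_{\Gamma,\av}(X):=\{\xv\in\Gamma:\ \xv\text{ is non-degenerate},\ H(\ax)\leq X\}.
\]

Write $i\sim j$ if $x_i/x_j$ is a root of unity for all $\xv\in\Gamma$. The group
\[
\Gamma_0:=\{\xv\in\Gamma:\ x_i=x_j\text{ whenever }i\sim j\}
\]
has finite index in $\Gamma$. Call $\xv\in\Gamma$ \emph{admissible} if $\sum_{i\in I}a_ix_i\neq0$ for each non-empty $I$ contained in a single equivalence class. This depends only on the coset $\xv\Gamma_0$. Let $\kappa$ be the proportion of admissible cosets. Under \eqref{eq:hyp} all classes are singletons, and then $\kappa=1$. Our object of study is
\[
E(X):=|\cV_{\Gamma,\av}(X)|-\kappa\, c(\Gamma)(\log X)^r .
\]

For $v\in S_\Gamma$, let $k_v$ be the largest size of a set $I$ of pairwise inequivalent indices such that $\|x_i\|_v=\|x_j\|_v$ for all $i,j\in I$ and all $\xv\in\Gamma$. If $v$ is real, this equality forces $x_i=\pm x_j$, so $k_v=1$.

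\begin{theorem}\label{thm:main}
Let $K$ be a number field, $k\geq2$, $\Gamma$ a finitely generated subgroup of $(K^*)^k$ of rank $r\geq1$, and $\av\in(K^*)^k$. As $X\to\infty$, the following hold.
\begin{itemize}
\item[(i)] $E(X)\ll(\log X)^{r-1}\log\log\log X$.
\item[(ii)] If $k_v\leq3$ for every complex place $v\in S_\Gamma$, then
\[
E(X)\ll(\log X)^{r-1}\log^*X.
\]
\item[(iii)] If $k_v=1$ for every $v\in S_\Gamma$, then $E(X)\ll(\log X)^{r-1}$.
\end{itemize}
The implied constants depend only on $K$, $\Gamma$ and $\av$.
\end{theorem}

Part (iii) contains \cite[Theorem 2.3]{eghlr}. Part (ii) applies to every group over $\Qq$, and there it cannot be improved.

\begin{theorem}\label{thm:sharp}
For all $k\geq2$ and $r\geq1$ there are a finitely generated group $\Gamma\subset(\Qq^*)^k$ of rank $r$ satisfying \eqref{eq:hyp}, and a tuple $\av\in\{\pm1\}^k$, such that
\[
\limsup_{X\to\infty}\frac{E(X)}{(\log X)^{r-1}\log^*X}>0 .
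\]
\end{theorem}

Large values of the error are, however, rare.

\begin{theorem}\label{thm:mean}
For all $K,\Gamma,\av$ as in Theorem \ref{thm:main} and all $T\geq1$,
\[
\frac1T\int_0^T|E(e^t)|\,dt\ll T^{r-1},
\]
with an implied constant depending only on $K$, $\Gamma$ and $\av$.
\end{theorem}

Theorem \ref{thm:main}(i) and Theorem \ref{thm:mean} rest on the following result, in which $1/R$ plays the role of $\varepsilon$.

\begin{theorem}\label{thm:interval}
Let $K\subset\Cc$ be a number field, $S\subset M_K$ a finite set containing the infinite places, and $f\in\Zz[Y_1,\ldots,Y_n]$. For $R\geq2$, let $\cY(R)$ be the set of reals $y\geq1$ for which there is $\tv\in U_S^n$ with
\[
|t_i|=1,\quad h(t_i)\leq y\quad(i=1,\ldots,n),\qquad 0<|f(\tv)|\leq e^{-y/R}.
\]
Then $\cY(R)$ is covered by at most $|S|+1$ intervals of the form $[z,R^Cz]$, where $C$ depends only on $K$, $S$ and $f$.
\end{theorem}

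\section{Auxiliary results}\label{sec3}

We begin with four known results. The first is a lattice point count \cite[Lemma 3.7]{eghlr}.

\begin{lemma}\label{lem:lattice}
For $T\geq1$, the number of $\xv\in\Gamma$ with $h(\xv)\leq T$ is $c(\Gamma)T^r+O(T^{r-1})$, the constant depending on $\Gamma$.
\end{lemma}

The second is a consequence of Evertse's theorem on sums of $S$-units \cite{evertse84}; see \cite[Lemma 3.4]{eghlr}. Because of it, our proofs do not give effective constants in Theorems \ref{thm:main} and \ref{thm:mean}.

\begin{lemma}\label{lem:evertse}
Every non-degenerate $\xv\in\Gamma$ satisfies $h(\xv)\leq 2h(\ax)+O(1)$, the constant depending on $\Gamma$ and $\av$.
\end{lemma}

The third is contained in \cite[Theorem 1.2]{ess}, and the fourth is a special case of the estimates for linear forms in logarithms \cite{bw}.

\begin{lemma}\label{lem:zeros}
Let $\alpha_1,\ldots,\alpha_k\in K^*$, with no quotient $\alpha_i/\alpha_j$ $(i\neq j)$ a root of unity, and let $b_1,\ldots,b_k\in K$, not all zero. Then the number of $n\in\Zz$ with $\sum_ib_i\alpha_i^n=0$ is bounded in terms of $k$.
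\end{lemma}

\begin{lemma}\label{lem:baker}
Let $\gamma\in\Cc$ be algebraic with $|\gamma|=1$, and not a root of unity. There is $C>0$ such that $|\gamma^n-1|\geq(2n)^{-C}$ for all $n\geq1$.
\end{lemma}

We turn to polynomials. We write $\deg P$ for the \emph{largest partial degree} of $P$, and $L(P)$ for the sum of the absolute values of its coefficients. Then $L(PP')\leq L(P)L(P')$. The Mahler measure $M(P)$ is multiplicative and is $\geq1$ for non-zero integer polynomials. For $P$ in $N$ variables it satisfies \cite{mahler}
\begin{equation}\label{eq:mahler}
M(P)\leq L(P)\leq 2^{N\deg P}M(P).
\end{equation}

Suppose that the variables are split into blocks $\Yv_1,\ldots,\Yv_m$, some possibly empty, and split points $\tv$ and multi-indices $\nu$ accordingly. Let $|\nu_j|$ be the sum of the entries of $\nu_j$, and put $\partial_\nu:=\partial^\nu/\nu!$. The \emph{index} of $P$ at $\tv$ with respect to positive integers $d_1,\ldots,d_m$ is
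\[
\ind P:=\min\Big\{\sum_j|\nu_j|/d_j:\ \partial_\nu P(\tv)\neq0\Big\},\qquad \ind 0:=\infty.
\]
We have $\ind(PP')=\ind P+\ind P'$ and $\ind(P+P')\geq\min(\ind P,\ind P')$.

The next lemma is a weak form of Faltings' Product Theorem \cite{faltings}, of which a much sharper explicit version is in \cite{evertse95}. The form we need has a short direct proof.

\begin{lemma}\label{lem:product}
For each $N\geq0$ there is $c_N\geq2$ with the following property. Let $0<\sigma\leq\frac12$, and let $d_1,\ldots,d_m$ be positive integers with $d_j\geq\sigma^{-c_N}d_{j+1}$ for $j<m$. Let $F\in\Zz[\Yv_1,\ldots,\Yv_m]$ be a non-zero polynomial in $N$ variables, of degree $\leq d_j$ in each variable of $\Yv_j$, and of index $\geq\sigma$ at $\tv\in\Cc^N$. Then there are $j$ and a non-zero $P\in\Zz[\Yv_j]$ such that
\[
P(\tv_j)=0,\qquad \deg P\leq\sigma^{-c_N},\qquad \log L(P)\leq\sigma^{-c_N}\,\frac{d_1+\log L(F)}{d_j}.
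\]
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=0$ the hypotheses cannot hold. Let $N\geq1$. Let $A$ be the product, with multiplicities, of the irreducible factors of $F$ in $\Zz[\Yv_1,\ldots,\Yv_m]$ that vanish at $\tv$. Then $\ind A\geq\sigma$, and $L(A)\leq2^{Nd_1}L(F)$ by \eqref{eq:mahler}. For an irreducible factor $P$ of $A$, let $a_P$ be its multiplicity, and let $j(P)$ be the first block on which it depends.

Suppose first that $a_P>\sigma d_j/2$ for some $P$, where $j=j(P)$. The degree of $P$ in a variable of $\Yv_l$ is at most $d_l/a_P<2d_l/(\sigma d_j)$, which is $<1$ for $l>j$. So $P\in\Zz[\Yv_j]$ and $\deg P<2/\sigma$. By \eqref{eq:mahler},
\[
\log L(P)\leq\frac{2N}{\sigma}+\frac{\log L(F)}{a_P}\leq\frac{2N}{\sigma}\cdot\frac{d_1+\log L(F)}{d_j},
\]
and we are done.

Now suppose that $a_P\leq\sigma d_{j(P)}/2$ for all $P$. Differentiate $A$ exactly $a_P$ times with respect to a variable of $\Yv_{j(P)}$ that occurs in $P$, and divide by $a_P!$. The result $A_P$ is an integer polynomial, not divisible by $P$, with $\ind A_P\geq\sigma/2$ and $L(A_P)\leq2^{d_1}L(A)$. Let $u\leq Nd_1$ be the number of distinct factors $P$. A given factor divides $\sum_Pz_PA_P$ only for $(z_P)$ in a proper subspace of $\Qq^u$, and $u$ proper subspaces cannot cover $\{0,\ldots,u\}^u$. Hence there is an integer polynomial $B=\sum_Pz_PA_P$ without non-constant common factor with $A$, such that
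\[
\ind B\geq\sigma/2,\qquad \log L(B)\leq\log L(F)+O_N(d_1).
\]

Pick a variable $Y$, say from $\Yv_l$, and let $y$ be the corresponding coordinate of $\tv$. Let $\Yv'$ and $\tv'$ consist of the remaining variables and coordinates. Put $b:=d_l$, and let $a\leq b$ be the degree of $A$ in $Y$. Consider the map $(U,V)\mapsto UA+VB$ from pairs of polynomials in $Y$ over $\Qq(\Yv')$ of degrees $<b$ and $<a$ to polynomials of degree $<a+b$. Let $G\in\Zz[\Yv']$ be its determinant in the bases of powers of $Y$. As $A$ and $B$ are coprime, the map is injective, so $G\neq0$. The degree of $G$ in each variable of $\Yv_j$ is at most $d_j':=2bd_j$, and
\[
\log L(G)\leq2b\big(\log L(F)+O_N(d_1)\big).
\]

The determinant is unchanged if we use powers of $Y-y$ as bases. The coefficient of $(Y-y)^i$ in $A$ or $B$ has index $\geq\sigma/2-i/b$ at $\tv'$. So for $0\leq i<\sigma b/4$, all entries of the row belonging to $(Y-y)^i$ have index $\geq\sigma/4$. Therefore $G$ has index $\geq\sigma^2b/16$ with respect to $(d_j)$, and index $\geq\sigma^2/32\geq\sigma^7$ with respect to $(d_j')$. The induction hypothesis, applied to $G$, $\sigma^7$ and $(d_j')$, gives the lemma if $c_N$ is large enough in terms of $N$ and $c_{N-1}$.
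\end{proof}

A polynomial relation allows us to remove a variable from an inequality without making its left-hand side vanish.

\begin{lemma}\label{lem:elim}
Let $\tv\in\Cc^n$ have coordinates of modulus $1$. Let $g,P\in\Zz[Y_1,\ldots,Y_n]$ satisfy $\deg g,\deg P\leq D$ and $L(g),L(P)\leq\Lambda$, where $D$ is a positive integer. Assume that $P\neq0$, $P(\tv)=0$ and $0<|g(\tv)|\leq1$. Then there are a point $\tv'$, obtained from $\tv$ by deleting one coordinate, and an integer polynomial $g'$ in $n-1$ variables, such that
\[
\deg g'\leq2D^2,\qquad L(g')\leq(\Lambda+1)^{2D},\qquad 0<|g'(\tv')|\leq(\Lambda+1)^{2D}|g(\tv)|.
\]
\end{lemma}

\begin{proof}
Among all $P$ with the stated properties, choose one lying in $\Zz[Y_1,\ldots,Y_i]$ with $i$ minimal. Then $i\geq1$, and the leading coefficient $P_0$ of $P$ with respect to $Y_i$ does not vanish at $\tv$. In particular $P$ has degree $a\geq1$ in $Y_i$. Delete the $i$-th variable and coordinate to get $\Yv'$ and $\tv'$. Let
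\[
\chi(\Yv',W)=\sum_l\chi_l(\Yv')W^l
\]
be the resultant of $P$ and $W-g$ with respect to $Y_i$, taken with formal degrees $a$ and $D$. The Sylvester determinant shows that $\deg\chi_l\leq2D^2$ and $L(\chi)\leq(\Lambda+1)^{2D}$. Further,
\[
\chi(\tv',W)=\pm P_0(\tv')^D\prod_\theta\big(W-g(\tv',\theta)\big),
\]
where $\theta$ runs through the roots of $P(\tv',Y_i)$. This is a non-zero polynomial in $W$, and $g(\tv)\neq0$ is one of its roots. If $l$ is minimal with $\chi_l(\tv')\neq0$, then
\[
|\chi_l(\tv')|\leq\sum_{l'>l}|\chi_{l'}(\tv')|\,|g(\tv)|^{l'-l}\leq L(\chi)|g(\tv)|.
\]
So we may take $g':=\chi_l$.
\end{proof}

\section{Proof of Theorem \ref{thm:interval}}\label{sec4}

Put $s:=|S|$ and $m:=s+1$. Fix reals $1\leq h_1\leq\cdots\leq h_m$. Let $Q\geq2$ be an integer and $\eta>0$. A \emph{$(Q,\eta)$-system} consists, for each $j=1,\ldots,m$, of an integer $n_j\leq n$, a point $\tv_j\in U_S^{n_j}$ whose coordinates have modulus $1$ and logarithmic height $\leq h_j$, and a polynomial $g_j\in\Zz[\Yv_j]$ in $n_j$ variables, such that
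\begin{equation}\label{eq:system}
\deg g_j\leq Q,\qquad \log L(g_j)\leq\eta h_j,\qquad 0<|g_j(\tv_j)|\leq e^{-h_j/Q}.
\end{equation}
The last condition implies $n_j\geq1$.

\begin{lemma}\label{lem:descent}
There is a positive integer $c$, depending only on $d,s,n$, with the following property. Suppose that a $(Q,\eta)$-system exists, and that
\begin{equation}\label{eq:cond}
1/h_1\leq\eta\leq Q^{-c},\qquad h_{j+1}\geq Q^ch_j\quad(j<m).
\end{equation}
Then there is a $(Q^c,Q^c\eta)$-system for which $n_1+\cdots+n_m$ is smaller by one.
\end{lemma}

\begin{proof}
Implied constants depend only on $d,s,n$. They do not depend on $c$, which is taken sufficiently large in terms of them. Put
\[
c_0:=32mnsd,\qquad q:=2n^mc_0^sQ^{2s+1},\qquad B:=c_0qQ .
\]
Then $q$ and $B$ are $Q^{O(1)}$, and since $m=s+1$,
\begin{equation}\label{eq:q}
(nQ/q)^m=\tfrac12B^{-s}.
\end{equation}
Put $D:=h_m$, $\omega_j:=\lceil D/h_j\rceil$ and $d_j:=q\omega_j$. Then
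\begin{equation}\label{eq:dj}
D\leq\omega_jh_j\leq2D,\qquad d_1\leq2q\eta D,\qquad d_j/d_{j+1}\geq Q^c/2 .
\end{equation}
Write $\tv=(\tv_1,\ldots,\tv_m)$ and $\Yv=(\Yv_1,\ldots,\Yv_m)$.

\smallskip\noindent\emph{Step 1: monomials of nearly equal size.}
Let $\cM$ be the set of exponents $\mu$ such that $\Yv^\mu$ has degree $<d_j$ in each variable of $\Yv_j$, for all $j$. Put $Z:=|\cM|=\prod_jd_j^{n_j}$. By \eqref{eq:liouville} and \eqref{eq:dj}, for $\mu\in\cM$ and $v\in S$ the number $\log\|\tv^\mu\|_v$ lies in $[-2mnqD,2mnqD]$. Cut this interval into $B$ equal parts. The box principle gives $\cM_0\subseteq\cM$ with $|\cM_0|\geq ZB^{-s}$ and
\begin{equation}\label{eq:thin}
\log\|\tv^{\mu-\mu_0}\|_v\leq\frac{D}{8sdQ}\qquad(\mu,\mu_0\in\cM_0,\ v\in S).
\end{equation}

\smallskip\noindent\emph{Step 2: the auxiliary polynomial.}
Let $\cA_j$ be the set of products of $g_j^{\omega_j}$ with a monomial in $\Yv_j$ having all exponents $<d_j-Q\omega_j$. These $d_j^{n_j}(1-Q/q)^{n_j}$ polynomials are linearly independent. By adding at most $(nQ/q)d_j^{n_j}$ monomials, we extend $\cA_j$ to a basis of $\{P\in\Qq[\Yv_j]:\deg P<d_j\}$. The products of one element from each of these $m$ bases form a basis of the span of the $\Yv^\mu$, $\mu\in\cM$. Let $\cF$ be the set of those products in which at least one factor comes from some $\cA_j$. By \eqref{eq:q},
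\[
|\cF|\geq Z-\tfrac12ZB^{-s}.
\]
Moreover, $L(\phi)\leq\prod_jL(g_j)^{\omega_j}\leq e^{2m\eta D}$ for $\phi\in\cF$.

We look for integers $z_\phi$, not all zero, such that
\[
F:=\sum_{\phi\in\cF}z_\phi\phi=\sum_\mu F_\mu\Yv^\mu
\]
has $F_\mu=0$ for $\mu\notin\cM_0$. These are at most $Z-ZB^{-s}$ linear equations, so the unknowns outnumber the equations by at least $\frac12ZB^{-s}$. Siegel's Lemma \cite[Lemma 2.9.1]{bg} gives a non-zero solution with $|z_\phi|\leq(Ze^{2m\eta D})^{2B^s}$. Then $F\neq0$. Since $\log Z\leq mnd_1$, we get from \eqref{eq:dj}
\begin{equation}\label{eq:LF}
\log\sum_\phi|z_\phi|\leq Q^{O(1)}\eta D,\qquad \log L(F)\leq Q^{O(1)}\eta D.
\end{equation}

\smallskip\noindent\emph{Step 3: the index of $F$.}
Let $\nu$ satisfy $|\nu_j|\leq\omega_j/2$ for all $j$. Fix $\mu_0\in\cM_0$ and consider the $S$-integer
\[
\xi:=\tv^{\nu-\mu_0}\,\partial_\nu F(\tv)=\sum_{\mu\in\cM_0}F_\mu\binom{\mu}{\nu}\tv^{\mu-\mu_0}.
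\]
We show that $\xi=0$. Assume the contrary. As $\binom\mu\nu\leq2^{mnd_1}$, the estimates \eqref{eq:dj}, \eqref{eq:thin} and \eqref{eq:LF} give
\begin{equation}\label{eq:xi1}
\log\|\xi\|_v\leq\frac{D}{8sdQ}+Q^{O(1)}\eta D\qquad(v\in S).
\end{equation}

At the place $w$ given by $K\subset\Cc$ there is a better bound. Write $\phi\in\cF$ as $g_j^{\omega_j}\phi_1$, where $\phi_1$ is a monomial times a product of some of the $g_i^{\omega_i}$, $i\neq j$. Put $G:=g_j(\tv_j+\Yv_j)-g_j(\tv_j)$. Then $\partial_\nu\phi(\tv)$ is the coefficient of $\Yv^\nu$ in
\[
\sum_{l=0}^{\omega_j}\binom{\omega_j}{l}g_j(\tv_j)^{\omega_j-l}\,G^l\,\phi_1(\tv+\Yv).
\]
Since $G$ has no constant term, only the terms with $l\leq\omega_j/2$ contribute. The coordinates of $\tv$ have modulus $1$, so $L(G)\leq2^{nQ}L(g_j)$ and $L(\phi_1(\tv+\Yv))\leq2^{mnd_1}e^{2m\eta D}$. Hence
\begin{align*}
|\partial_\nu\phi(\tv)|&\leq|g_j(\tv_j)|^{\omega_j/2}\,(1+L(G))^{\omega_j}\,2^{mnd_1}e^{2m\eta D}\\
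&\leq\exp\Big(-\frac{D}{2Q}+Q^{O(1)}\eta D\Big).
\end{align*}
We have $|\xi|=|\partial_\nu F(\tv)|$ and $\eta\leq Q^{-c}$. With \eqref{eq:LF} this gives $\log|\xi|\leq-D/(3Q)$, and so $\log\|\xi\|_w\leq-D/(3dQ)$. Using \eqref{eq:xi1} at the other places of $S$, we obtain from the product formula
\[
0\leq\sum_{v\in S}\log\|\xi\|_v\leq-\frac{D}{3dQ}+\frac{D}{8dQ}+Q^{O(1)}\eta D<0,
\]
which is absurd. So $\partial_\nu F(\tv)=0$ for all $\nu$ under consideration. Consequently $F$ has index at least $\sigma:=1/(2q)$ at $\tv$ with respect to $(d_j)$.

\smallskip\noindent\emph{Step 4: removing a variable.}
As $\sigma^{-1}=Q^{O(1)}$, the last inequality in \eqref{eq:dj} shows that Lemma \ref{lem:product} applies. It yields an index $j$ and a non-zero $P\in\Zz[\Yv_j]$ with $P(\tv_j)=0$, $\deg P\leq Q^{O(1)}$ and
\[
\log L(P)\leq Q^{O(1)}\eta D/d_j\leq Q^{O(1)}\eta h_j .
\]
Apply Lemma \ref{lem:elim} to $g_j$ and $P$, and note that $\eta h_j\geq1$. We obtain $\tv_j'\in U_S^{n_j-1}$ and $g_j'$ with $\deg g_j'\leq Q^{O(1)}$, $\log L(g_j')\leq Q^{O(1)}\eta h_j$ and
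\[
0<|g_j'(\tv_j')|\leq\exp\big(-h_j/Q+Q^{O(1)}\eta h_j\big)\leq e^{-h_j/(2Q)}.
\]
Replacing $(\tv_j,g_j)$ by $(\tv_j',g_j')$ gives the required system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
We may assume that $f\neq0$. We claim that, if $C$ is large enough in terms of $K,S,f$, there are no $h_1,\ldots,h_m\in\cY(R)$ with
\begin{equation}\label{eq:chain}
h_1\geq R^{C-1},\qquad h_{j+1}\geq R^{C-1}h_j\quad(j<m).
\end{equation}
Such numbers would give a $(Q_0,\eta_0)$-system with all $g_j$ equal to $f$, where
\[
Q_0:=\max(\lceil R\rceil,\deg f),\qquad \eta_0:=(1+\log L(f))/h_1.
\]
Put $Q_i:=Q_0^{c^i}$ and $\eta_i:=Q_1\cdots Q_i\eta_0$. For $i\leq mn$, the $Q_i$ are bounded by a power of $R$ with exponent depending only on $K,S,f$. So for large $C$, the pairs $(Q_i,\eta_i)$ with $i\leq mn$ all satisfy \eqref{eq:cond}. We can therefore apply Lemma \ref{lem:descent} $mn$ times. This produces a system with all $n_j=0$, which is impossible. The claim follows.

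Now let $I_0:=[1,R^C]$. Having defined $I_0,\ldots,I_{j-1}$, suppose that the part of $\cY(R)$ outside these intervals is non-empty. Let $z_j$ be its infimum, choose an element $h_j\leq2z_j$ of it, and put $I_j:=[z_j,R^Cz_j]$. If this process reached $j=m$, then $h_1,\ldots,h_m$ would satisfy \eqref{eq:chain}. So at most $m$ intervals are needed.
\end{proof}

\section{Cancellation in power sums}\label{sec5}

In this section $k\geq1$, the place $v\in M_K$ is fixed, and $\alpha_1,\ldots,\alpha_k\in K^*$ are such that no $\alpha_i/\alpha_j$ $(i\neq j)$ is a root of unity. Let $k'$ be the largest number of the $\alpha_i$ that have the same absolute value at $v$. For $\bv\in(K^*)^k$ and $n\in\Zz$ we measure the cancellation by
\[
\delta_v(\bv,n):=\log\frac{\max_i\|b_i\alpha_i^n\|_v}{\|\sum_ib_i\alpha_i^n\|_v}\in\Rr\cup\{\infty\}.
\]
For an integer $\ell\geq2$ and a real $\lambda\geq1$, consider the sets of $\ell$ integers on which $\delta_v(\bv,\cdot)\geq\lambda$ for some $\bv$. Let $\rho_\ell(\lambda)$ be the least diameter of such a set, or $\infty$ if there is none. Constants in this section may depend on $K$, $v$ and the $\alpha_i$, but never on $\bv$.

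\begin{proposition}\label{prop:gap}
There are $\ell$ and $C$ such that $\rho:=\rho_\ell$ has the following properties.
\begin{itemize}
\item[(a)] $\rho(\lambda)\geq\lambda$ for all $\lambda\geq1$.
\item[(b)] For each $R\geq2$, the set $\{\lambda\geq1:\rho(\lambda)\leq R\lambda\}$ is covered by at most $C$ intervals of the form $[z,R^Cz]$.
\item[(c)] If $v$ is finite or $k'\leq3$, then $\rho(\lambda)\geq e^{\lambda/C}$ for all $\lambda\geq1$.
\item[(d)] If $k'=1$, then $\rho(\lambda)=\infty$ for $\lambda\geq C$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $\rho_\ell$ is non-decreasing in $\ell$, and $\rho_\ell\geq\ell-1$. So it suffices to prove each property for some $\ell$ and for large $\lambda$.

\smallskip\noindent\emph{Proof of} (a).
Let $\delta_v(\bv,\cdot)\geq\lambda$ on a set of $\ell$ integers of diameter $N$. After replacing each $b_i$ by $b_i\alpha_i^{n_0}$ for a suitable $n_0$, we may assume that the set lies in $[0,N]$. For elements $n_1,\ldots,n_k$ of the set, put $\Delta:=\det(\alpha_i^{n_j})$. Cramer's rule expresses $b_i\Delta$ in terms of the sums $\sum_lb_l\alpha_l^{n_j}$. Choosing $i$ with $\|b_i\|_v$ maximal, we get
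\begin{equation}\label{eq:cramer}
\|\Delta\|_v\leq k!\,A^{kN}e^{-\lambda},\qquad A:=\max(1,\|\alpha_1\|_v,\ldots,\|\alpha_k\|_v).
\end{equation}
Let $\ell$ exceed the bound of Lemma \ref{lem:zeros}. Then the $\ell$ vectors $(\alpha_1^n,\ldots,\alpha_k^n)$ span $K^k$, so we can arrange that $\Delta\neq0$. Since $h(\Delta)\ll N$, it follows from \eqref{eq:liouville} and \eqref{eq:cramer} that $\lambda\ll N$. Thus $\rho_\ell(\lambda)\gg\lambda$. As $\rho_{q\ell}\geq q\rho_\ell$ for every positive integer $q$, we obtain (a).

\smallskip\noindent\emph{Reduction to equal absolute values, and proof of} (d).
Partition the indices into sets $I$ according to the value of $\|\alpha_i\|_v$. The functions $\mu_I(n):=\max_{i\in I}\log\|b_i\alpha_i^n\|_v$ are affine in $n$, with distinct slopes that do not depend on $\bv$. So the $n$ with $|\mu_I(n)-\mu_J(n)|<\lambda$ for some $I\neq J$ lie in at most $k^2$ intervals of length $O(\lambda)$. By (a), these intervals contain at most $\ell_1=O(1)$ integers with $\delta_v(\bv,n)\geq\lambda$. For any other $n$ with $\delta_v(\bv,n)\geq\lambda$, choose $I$ with $\mu_I(n)$ maximal. Then, for large $\lambda$,
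\[
\Big\|\sum_{i\in I}b_i\alpha_i^n\Big\|_v\leq(k+1)e^{\mu_I(n)-\lambda}\leq e^{\mu_I(n)-\lambda/2}.
\]
Writing $\rho_{\ell,I}$ for the function attached to $(\alpha_i)_{i\in I}$, we conclude that
\[
\rho_{\ell_1+k\ell}(\lambda)\geq\min_I\rho_{\ell,I}(\lambda/2).
\]
If $|I|=1$, then $\rho_{\ell,I}=\infty$. This proves (d). It also reduces (b) and (c) to the case $k=k'\geq2$. Dividing all the $\alpha_i$ by $\alpha_1$, we assume from now on that $\|\alpha_i\|_v=1$ for all $i$. So $A=1$ in \eqref{eq:cramer}.

\smallskip\noindent\emph{Proof of} (c) \emph{for finite $v$.}
We use a variant of Skolem's method. Let $p$ be the prime below $v$, and $|\cdot|_p$ the power of $\|\cdot\|_v$ with $|p|_p=1/p$. Choose $q\geq1$ such that the numbers $\pi_i:=\alpha_i^q-1$ satisfy $|\pi_i|_p<p^{-k^2}$. The $\pi_i$ are distinct. Take $\ell=qk$. Among $\ell$ integers, $k$ are congruent modulo $q$. After a shift we may assume that they are $n_j=qm_j$, with $0\leq m_1<\cdots<m_k\leq N$. By the Cauchy--Binet formula,
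\[
\Delta=\det\big((1+\pi_i)^{m_j}\big)=\sum_{0\leq l_1<\cdots<l_k}\det\big(\pi_i^{l_a}\big)_{i,a}\,\det\Big(\binom{m_j}{l_a}\Big)_{a,j}.
\]
Let $V$ denote the Vandermonde determinant, and put $u:=\sum_al_a-\binom k2$. The first determinant in a summand is $V(\pi)$ times a homogeneous integer polynomial of degree $u$ in the $\pi_i$. The second is $V(m)/\prod_al_a!$ times an integer. Divide the sum by $V(\pi)V(m)$. The term with $u=0$ becomes $1/\prod_{a<k}a!$, of absolute value $\geq1$. Since $|l!|_p\geq p^{-l}$, each term with $u\geq1$ has absolute value less than $p^{-k^2u+u+\binom k2}\leq1$. Hence
\[
|\Delta|_p\geq|V(\pi)V(m)|_p\gg N^{-k^2}.
\]
Comparison with \eqref{eq:cramer} gives (c).

\smallskip\noindent\emph{Proof of} (c) \emph{for infinite $v$ and $k\leq3$.}
The argument is familiar from the case of three dominant roots in \cite{mst}. Embed $K$ in $\Cc$ by means of $v$. We may assume that $1=b_1\geq|b_2|\geq|b_3|$, where $b_3:=0$ if $k=2$. Put $\gamma:=\alpha_2/\alpha_1$, and write $b_2\gamma^n=|b_2|e^{{\rm i}\theta_n}$ with $|\theta_n|\leq\pi$. If $\delta_v(\bv,n)\geq\lambda\geq2$, then
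\[
\big|\,|1+b_2\gamma^n|-|b_3|\,\big|\leq e^{-\lambda},
\]
and in particular $|b_2|\geq1/3$. Squaring, we find that $\cos\theta_n$ is within $O(e^{-\lambda})$ of a number independent of $n$. Among three such integers there are two, $n>n'$, with $\theta_n\theta_{n'}\geq0$. For these,
\[
\tfrac12|\gamma^{n-n'}-1|^2=2\sin^2\frac{\theta_n-\theta_{n'}}2\leq|\cos\theta_n-\cos\theta_{n'}|\ll e^{-\lambda}.
\]
Lemma \ref{lem:baker} now gives (c).

\smallskip\noindent\emph{Proof of} (b).
For finite $v$ this follows from (c), because $e^{\lambda/C}\leq R\lambda$ implies $\lambda\leq R^{O(1)}$. Let $v$ be infinite, and embed $K$ in $\Cc$ by means of $v$. Choose $S$ with all $\alpha_i\in U_S$. Suppose that $\rho_\ell(\lambda)\leq R\lambda$, with $\ell$ as in the proof of (a) and $\lambda$ large. That proof gives $n_1,\ldots,n_k\in[0,R\lambda]$ with $0<|\Delta|\leq e^{-\lambda/2}$. The point $(\alpha_i^{n_j})\in U_S^{k^2}$ has coordinates of modulus $1$ and of logarithmic height at most $c_1R\lambda$, where $c_1:=1+\max_ih(\alpha_i)$. Hence $c_1R\lambda\in\cY(2c_1R)$, in the notation of Theorem \ref{thm:interval} with $f$ the generic $k\times k$ determinant. That theorem gives (b).
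\end{proof}

\begin{corollary}\label{cor:count}
Let $0<c\leq1$. The following hold uniformly for $\bv\in(K^*)^k$, $\tau\in\Rr$ and $N\geq16$, with constants that may also depend on $c$.
\begin{itemize}
\item[(i)] The number of integers $n$ with $|n-\tau|\leq N$ and $\delta_v(\bv,n)\geq c|n-\tau|$ is $O(\log\log N)$. It is $O(\log^*N)$ if $v$ is finite or $k'\leq3$, and it is $O(1)$ if $k'=1$.
\item[(ii)] $\sum_{|n-\tau|\leq N}\min(\delta_v(\bv,n)^+,N)\ll N$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) We count the $n\geq\tau+1/c$; those with $n\leq\tau-1/c$ are treated in the same way. List them as $n_0<n_1<\cdots$, and let $y_0,\ldots,y_J\in[1,N]$ be the numbers $y_i:=c(n_{i(\ell-1)}-\tau)$. It suffices to bound $J$. The $\ell$ integers $n_{i(\ell-1)},\ldots,n_{(i+1)(\ell-1)}$ all have $\delta_v\geq y_i$. Hence
\begin{equation}\label{eq:rec}
y_{i+1}-y_i\geq c\rho(y_i)\qquad(0\leq i<J).
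\end{equation}
By (a), $y_{i+1}/y_i\geq1+c$.

Let $P\geq1+c$, and consider the $i$ with $P\leq y_{i+1}/y_i<P^2$. They satisfy $\rho(y_i)\leq Ry_i$ with $R:=2P^2/c=P^{O(1)}$. By (b), these $y_i$ lie in $O(1)$ intervals of ratio $P^{O(1)}$. Any two of them differ by a factor of at least $P$, so there are only $O(1)$ of them. Letting $P$ run through the numbers $(1+c)^{2^j}\leq N$ with $j\geq0$, we get $J\ll\log\log N$.

In case (c), \eqref{eq:rec} gives $y_{i+1}\geq ce^{y_i/C}$. As $y_i\geq(1+c)^i$, it follows that $y_{i+2}\geq e^{y_i}$ once $i$ exceeds a constant. So $J\ll\log^*N$. In case (d) we have $y_i<C$ for $i<J$, so $J\ll1$.

(ii) The range of summation contains $O(1+N/\rho(\lambda))$ integers with $\delta_v(\bv,n)\geq\lambda$. So the sum is
\[
\ll N+\sum_{1\leq2^i\leq N}2^i\Big(1+\frac{N}{\rho(2^i)}\Big)\ll N+N\sum_{i\geq0}\frac{2^i}{\rho(2^i)}.
\]
By (a), each term of the last series is at most $1$. By (b), for each $j\geq1$ only $O(j)$ of its terms are $\geq2^{-j}$. So the series converges.
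\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:mean}}\label{sec6}

Constants now depend only on $K$, $\Gamma$ and $\av$. Throughout, $T\geq1$.

The function $\Phi$ is the maximum of finitely many linear forms. As it is positive away from the origin, we may take these forms $\Lambda_1,\ldots,\Lambda_u$ to be non-zero. Choose $\wv\in\Zz^r$ at which no $\Lambda_j$ vanishes, and at which no non-zero form $\psi_{vi}-\psi_{vj}$ $(v\in S_\Gamma)$ vanishes. After replacing $\wv$ by a positive multiple, we have
\[
\alv=(\alpha_1,\ldots,\alpha_k):=\gv_1^{w_1}\cdots\gv_r^{w_r}\in\Gamma_0.
\]
Let $J$ be a set of representatives for the classes of $\sim$. For distinct $i,j\in J$, Kronecker's theorem gives $v\in S_\Gamma$ with $\psi_{vi}\neq\psi_{vj}$. Then $\|\alpha_i\|_v\neq\|\alpha_j\|_v$, so $\alpha_i/\alpha_j$ is not a root of unity. Thus Section \ref{sec5} applies to $(\alpha_j)_{j\in J}$. By the choice of $\wv$, at a place $v\in S_\Gamma$ it applies with $k'\leq k_v$.

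By a \emph{line} we mean a coset $\{\xv\alv^n:n\in\Zz\}$ in $\Gamma$. If a line contains a point with $h\leq T$, then it contains at least $T$ points with $h\leq(1+h(\alv))T$. So by Lemma \ref{lem:lattice},
\begin{equation}\label{eq:lines}
\text{only $O(T^{r-1})$ lines contain a point with $h\leq T$.}
\end{equation}

Either all points of a line are admissible or none is, and non-degenerate points are admissible. On an admissible line we have
\[
\langle\av,\xv\alv^n\rangle=\sum_{j\in J}b_j\alpha_j^n,\qquad b_j:=\sum_{i\sim j}a_ix_i\neq0.
\]
For $i\sim j$, the quotient $b_j/x_i$ lies in a finite subset of $K^*$ that is independent of $\xv$. Therefore
\[
\log\max_{j\in J}\|b_j\alpha_j^n\|_v=\log\|\xv\alv^n\|_v+O(1)\qquad(v\in S_\Gamma).
\]
Only the places in $S_\Gamma$ contribute to $h(\xv\alv^n)$. So there is $C_1>0$ with
\begin{equation}\label{eq:defect}
-C_1\leq h(\xv\alv^n)-h(\langle\av,\xv\alv^n\rangle)\leq C_1+\sum_{v\in S_\Gamma}\delta_v(\bv,n)^+ ,
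\end{equation}
the left-hand inequality being the trivial estimate for the height of a sum.

The error term is governed by the set
\[
\cD(T):=\{\xv\in\Gamma:\ \xv\text{ is non-degenerate},\ h(\ax)\leq T<h(\xv)\}.
\]

\begin{lemma}\label{lem:error}
We have $E(e^T)=|\cD(T)|+O(T^{r-1})$.
\end{lemma}

\begin{proof}
Multiplication by a fixed element of $\Gamma$ changes $h$ by $O(1)$. So Lemma \ref{lem:lattice}, applied to $\Gamma_0$, shows that each coset of $\Gamma_0$ contains $c(\Gamma_0)T^r+O(T^{r-1})$ points with $h\leq T$. Summation over all cosets gives $c(\Gamma_0)=c(\Gamma)/[\Gamma:\Gamma_0]$. Hence there are $\kappa c(\Gamma)T^r+O(T^{r-1})$ admissible points with $h\leq T$.

On an admissible line, each non-empty subsum is a linear combination of the $\alpha_j^n$, $j\in J$, with at least one non-zero coefficient. By Lemma \ref{lem:zeros}, the line contains $O(1)$ degenerate points. In view of \eqref{eq:lines}, the set $\cW(T)$ of non-degenerate points with $h\leq T$ therefore has $\kappa c(\Gamma)T^r+O(T^{r-1})$ elements. Finally, \eqref{eq:defect} gives
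\[
\cW(T-C_1)\cup\cD(T)\subseteq\cV_{\Gamma,\av}(e^T)\subseteq\cW(T)\cup\cD(T),
\]
and both unions are disjoint.
\end{proof}

By Lemma \ref{lem:evertse}, there is $C_2\geq1$ such that
\begin{equation}\label{eq:range}
h(\xv)\leq C_2T\quad\text{for }\xv\in\cD(T).
\end{equation}
On a line we have $h(\xv\alv^n)=\varphi(n)$, where $\varphi(\tau):=\Phi(\zv(\xv)+\tau\wv)$ for $\tau\in\Rr$. The function $\varphi$ is non-negative, convex and piecewise linear, and its slopes have absolute value at least $c_2:=\min_j|\Lambda_j(\wv)|>0$. So it has a unique minimum, at $\tau_0$ say, and it grows at rate at least $c_2$ on either side of $\tau_0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T=\log X$. By \eqref{eq:lines} and \eqref{eq:range}, the set $\cD(T)$ lies on $O(T^{r-1})$ admissible lines. Fix one of them. Let $[\tau_1,\tau_2]$ be the interval $\{\varphi\leq T\}$ if this is non-empty, and put $\tau_1=\tau_2=\tau_0$ otherwise. If $\xv\alv^n\in\cD(T)$, then for $i=1$ or $i=2$,
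\[
c_2|n-\tau_i|\leq\varphi(n)-T\leq\min\Big(C_2T,\ C_1+\sum_{v\in S_\Gamma}\delta_v(\bv,n)^+\Big),
\]
by \eqref{eq:defect} and \eqref{eq:range}. So $|n-\tau_i|\ll T$. Moreover, either $|n-\tau_i|\leq2C_1/c_2$, or there is $v\in S_\Gamma$ with
\[
\delta_v(\bv,n)\geq c|n-\tau_i|,\qquad c:=\min\big(1,c_2/(2|S_\Gamma|)\big).
\]
Apply Corollary \ref{cor:count}(i), and recall that $k_v=1$ at real places. The number of points of $\cD(T)$ on the line is then $O(\log\log T)$ in general, $O(\log^*T)$ under the hypothesis of (ii), and $O(1)$ under that of (iii). The theorem follows from Lemma \ref{lem:error}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
A point $\xv$ belongs to $\cD(t)$ only if $h(\ax)\leq t<h(\xv)$. Hence, by \eqref{eq:range},
\[
\int_1^T|\cD(t)|\,dt\leq\sum_{\xv}\min\big((h(\xv)-h(\ax))^+,T\big),
\]
where the sum is over the non-degenerate $\xv$ with $h(\xv)\leq C_2T$. These lie on $O(T^{r-1})$ admissible lines, and on each line they have $|n-\tau_0|\leq C_2T/c_2$. By \eqref{eq:defect} and Corollary \ref{cor:count}(ii), each line contributes $O(T)$. So the integral is $O(T^r)$. Since $E(e^t)$ is bounded for $0\leq t\leq1$, Lemma \ref{lem:error} completes the proof.
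\end{proof}

\noindent\textbf{Remark.} The hypothesis in Theorem \ref{thm:main}(ii) is used only to obtain Proposition \ref{prop:gap}(c). It could be dropped if one knew that $|\det(\alpha_i^{n_j})|\geq N^{-C}$ whenever this determinant is non-zero, where the $\alpha_i$ are fixed algebraic numbers of modulus $1$, $N\geq2$ and $0\leq n_j\leq N$. We do not know how to prove such a bound.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec7}

Put $\beta:=2^k+1$, and let $p_1,\ldots,p_{r-1}$ be distinct odd primes. Let $\Gamma\subset(\Qq^*)^k$ be generated by
\[
\gv:=\tfrac12\,(1,2,4,\ldots,2^{k-2},\beta)\qquad\text{and}\qquad(p_i,\ldots,p_i)\quad(i=1,\ldots,r-1).
\]
This group has rank $r$. It satisfies \eqref{eq:hyp}, because the coordinates of $\gv$ are positive and distinct. Take $\av:=(-1,1,\ldots,1)$.

Let $n\geq1$, and let $P\leq(\beta/2)^n$ be a product of non-negative powers of the $p_i$. There are $\gg n^{r-1}$ choices for $P$. Consider
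\[
\xv:=P^{-1}\gv^n=\frac{1}{2^nP}\,\big(1,2^n,\ldots,2^{(k-2)n},\beta^n\big)\in\Gamma.
\]
We have $H(\xv)=\max(2^nP,\beta^n)=\beta^n$. Further,
\[
2^nP\,\ax=-1+\sum_{i=1}^{k-2}2^{in}+\beta^n\leq k\beta^n.
\]
Every term of this sum other than $-1$ is at least $2$, so $\xv$ is non-degenerate. If $2^s$ divides $n$, then $s\leq n$ and $\beta^n\equiv1\pmod{2^s}$. So $2^s$ divides both the sum and $2^nP$, and
\begin{equation}\label{eq:drop}
H(\ax)\leq k\beta^n2^{-s}.
\end{equation}

We now place many integers divisible by high powers of $2$ just above a common threshold. A similar tower construction occurs in the study of Kaprekar's junction numbers \cite{as}. Choose an integer $A$ with $2^A\geq k\beta$, and define
\[
m_1:=1,\qquad m_{j+1}:=m_j+2^{Am_j}.
\]
For $J\geq1$ put $n_0:=2^{Am_J}-m_J$ and $X_J:=\beta^{n_0}$. For $1\leq j\leq J$, the positive integer
\[
n_j:=n_0+m_j=2^{Am_J}-\sum_{i=j}^{J-1}2^{Am_i}
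\]
is divisible by $2^{Am_j}$. Taking $n=n_j$ in \eqref{eq:drop}, we get
\[
H(\ax)\leq k\beta^{n_0+m_j}(k\beta)^{-m_j}\leq X_J<H(\xv).
\]
So all these points, for $j=1,\ldots,J$ and all permitted $P$, lie in $\cD(\log X_J)$. They are distinct, whence $|\cD(\log X_J)|\gg J(\log X_J)^{r-1}$. By Lemma \ref{lem:error},
\[
E(X_J)\gg J(\log X_J)^{r-1}\quad\text{for large }J.
\]
Finally, $m_{j+1}\leq\exp\exp m_j$ for large $j$, and $X_J\leq\exp\exp\exp m_J$ for large $J$. Hence $\log^*X_J\leq2J+O(1)$. Since $X_J\to\infty$, the theorem follows.\qed

\end{document}
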